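\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\newtheorem{ex}{Example}[subsection]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
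\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Negative $3$-$(\alpha,\delta)$-Sasaki manifolds with cocompact isometry group and their quaternionic K\"ahler bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complete $3$-$(\alpha,\delta)$-Sasaki manifolds with $\alpha\delta<0$ whose isometry group is cocompact and of dimension greater than three, up to double covers. The group need not be transitive and may have infinitely many components. Such a manifold fibers globally over a quaternionic K\"ahler manifold, which is either an Alekseevsky space or the c-map space of a projective special K\"ahler manifold with a discrete cocompact group of automorphisms. Inhomogeneous examples exist, their lowest dimension being $11$. We also list all homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds with $\alpha\delta\leq0$.
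\end{abstract}

\tableofcontents

\section{Introduction and basic notions}

\subsection{Introduction}

Agricola and Dileo introduced $3$-$(\alpha,\delta)$-Sasaki manifolds as a common framework for $3$-Sasaki manifolds, quaternionic Heisenberg groups and their relatives \cite{AD}. Together with Stecker they proved that every such manifold fibers locally over a quaternionic K\"ahler (qK) manifold whose scalar curvature has the sign of $\alpha\delta$ \cite{ADS}. They classified the homogeneous manifolds with $\alpha\delta>0$, and for $\alpha\delta<0$ they constructed homogeneous examples over the Alekseevsky spaces. Whether other bases could occur depended on a conjecture of Alekseevsky \cite{Al}. For $\delta=0$, Goertsches, Roschig and Stecker later treated compact homogeneous spaces and nilpotent groups \cite{GRS}.

Since then, the symmetries of negative Einstein manifolds have become much better understood. B\"ohm and Lafuente showed that homogeneous qK manifolds of negative scalar curvature are indeed Alekseevsky spaces \cite[Corollary C]{BL23}. They conjectured that a negative Einstein manifold with a \emph{connected} cocompact group of isometries is the product of a homogeneous and a compact manifold, and proved this for unimodular groups \cite{BL25}. Martinez Wagner has recently proved the conjecture in general \cite{MW}. Since negative qK manifolds are irreducible, a connected cocompact group of positive dimension forces them to be homogeneous. These results do not cover groups with infinitely many components. There one meets new geometries, such as the inhomogeneous Einstein metrics that Lafuente and Thompson obtain from Higgs bundles \cite{LT}.

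In this paper we show that for negative $3$-$(\alpha,\delta)$-Sasaki and qK manifolds a classification is possible with neither transitivity nor connectedness. We assume only that the full isometry group is cocompact and that there is a Killing field besides those spanned by the Reeb fields. Theorem \ref{main} states that the base is then a smooth manifold, and is either an Alekseevsky space or the c-map space of a covering of a compact projective special K\"ahler orbifold.

Section 2 contains the statement and the part of the proof that uses only the Einstein equation. There we adapt the method of \cite{BL23} to disconnected groups and to a base which is not yet known to be smooth. The main new arguments are in Section 3. We show that the derivative of the shape operators of the nilradical orbits is an algebraic curvature tensor of hyperk\"ahler type. If it vanishes, the base is homogeneous. Otherwise it forces the nilradical to be a Heisenberg group, and the c-map structure can be read off. Section 4 gives the homogeneous classification, including the degenerate case, and inhomogeneous examples in dimension $11$.

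\subsection{Review of $3$-$(\alpha,\delta)$-Sasaki manifolds and the canonical submersion}

Manifolds are connected, $n\geq1$, and $(abc)$ always denotes an even permutation of $(123)$. We use $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$ and $\Delta=\tr\nabla^2$, where $\nabla$ is the Levi-Civita connection.

\begin{df}
An almost $3$-contact metric manifold $(M^{4n+3},\varphi_a,\xi_a,\eta_a,g)$ with fundamental forms $\Phi_a=g(\cdot,\varphi_a\cdot)$ is \emph{$3$-$(\alpha,\delta)$-Sasaki}, for constants $\alpha\ne0$ and $\delta$, if
\begin{equation}\label{def}
d\eta_a=2\alpha\Phi_a+2(\alpha-\delta)\eta_b\wedge\eta_c.
\end{equation}
It is \emph{negative} if $\alpha\delta<0$, \emph{degenerate} if $\delta=0$, and \emph{homogeneous} if the group $\Aut(M)$ of diffeomorphisms preserving all structure tensors is transitive.
\end{df}

We need the following facts from \cite{AD} and \cite[Section 2]{ADS}. The Reeb fields $\xi_a$ are Killing, with $[\xi_a,\xi_b]=2\delta\xi_c$ and $\mathcal L_{\xi_a}\varphi_b=2\delta\varphi_c$. They span a distribution $\cV$ with totally geodesic leaves, and $\cH=\cV^\perp$ is bracket generating. The local projections $\pi\colon M\to N$ along $\cV$ form the \emph{canonical submersion}. The base is qK, its quaternionic structure $Q$ is induced by the $\varphi_a$, and its Ricci tensor is $4(n+2)\alpha\delta$ times the metric. For $n=1$, qK means Einstein and half conformally flat. If $M$ is complete and $\delta\neq0$, the Reeb fields generate an isometric action of $\Sp(1)$ commuting with $\Aut(M)$.

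\begin{lemma}\label{isom}
If $M$ is complete and negative, then $\Isom(M)=\Aut(M)\cdot\Sp(1)$, and no non-zero infinitesimal automorphism is a section of $\cV$. In particular $\dim\Isom(M)=\dim\Aut(M)+3$.
\end{lemma}
\begin{proof}
By \cite[Proposition 2.3.3]{AD}, the Ricci endomorphism is scalar on $\cH$ and on $\cV$, and the two eigenvalues differ by $2(\alpha-\delta)((2n+3)\alpha-\delta)\ne0$. So isometries preserve $\cV$. If $\sum f_a\xi_a$ is Killing, the Killing equation on $\cH\times\cV$ gives $df_a|_\cH=0$, so the $f_a$ are constant. An isometry therefore induces an automorphism of the Lie algebra $\mathfrak{sp}(1)$ of Reeb fields. After composing with an element of $\Sp(1)$ it fixes the $\xi_a$, and then the $\varphi_a$ by \eqref{def}. The second claim holds because $\mathfrak{sp}(1)$ has trivial center.
\end{proof}

Conversely, let $N$ be a qK manifold of scalar curvature $16n(n+2)\alpha\delta<0$. Its \emph{Konishi bundle} $\cS(N)$ is the $\SO(3)$-bundle of admissible frames $(I_1,I_2,I_3)$ of $Q$. It carries a natural $3$-$(\alpha,\delta)$-Sasaki structure \cite{Ta,AD}. By \cite[Theorem 2.2.1]{ADS}, the connection form of $Q$ is $\delta\sum\eta_aI_a$ for every canonical submersion. Hence, if $\Sp(1)$ or $\SO(3)$ acts freely on $M$ with quotient $N$, the map $p\mapsto(\varphi_a|_{\cH_p})_a$ is a structure preserving covering $M\to\cS(N)$ of degree at most two.

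A subgroup of finite index in $\Isom(N)$ preserves $Q$, and so lifts to $\cS(N)$. Indeed, for $n\ge2$ the structure $Q$ is one of the finitely many simple ideals of the holonomy algebra \cite[Chapter 14]{Be}, and for $n=1$ it is a choice of orientation.

In the negative case \emph{we scale the metric so that $\alpha\delta=-\frac12$}. We write $\la\cdot,\cdot\ra$ for the metric of the base. Then $\Ric=-\lambda$ with $\lambda=2(n+2)$, and by \eqref{def} the $Q$-component of the curvature is
\begin{equation}\label{RQ}
R(v,w)^Q=\sum_a\la I_av,w\ra I_a .
\end{equation}
If a Killing field $X$ preserves $Q$, then $\nabla X\in\mathfrak{sp}(n)\oplus Q$. Its $Q$-component $\mu(X)=\sum\mu_a(X)I_a$ is the qK moment map. From $\nabla_v\nabla X=R(v,X)$ and $\mu([X,X'])=\mathcal L_X\mu(X')=\nabla_X\mu(X')-[\mu(X),\mu(X')]$ we get
\begin{align}
\nabla_v\mu(X)&=\sum_a\la I_av,X\ra I_a,\label{dmu}\\
\mu_a([X,X'])&=\la I_aX,X'\ra-2\big(\mu_b(X)\mu_c(X')-\mu_c(X)\mu_b(X')\big).\label{equiv}
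\end{align}

An \emph{Alekseevsky space} is a qK manifold of negative scalar curvature with a simply transitive split solvable group of isometries. By the classification in \cite{Al,dWVP,Co96}, these are the non-compact duals of the Wolf spaces and the spaces constructed from Clifford modules in \cite{Co00}.

\subsection{Review of the c-map}

Let $(E,\omega)$ be a real symplectic vector space of dimension $2n$, and let $\Omega(v,w)=-i\omega(v,\bar w)$ be the associated Hermitian form on $E^\C$.

\begin{df}\label{SK}
A \emph{special K\"ahler manifold} will mean a complex manifold $P$ of dimension $n-1$ with a holomorphic immersion $\ell\colon P\to\mathbb P(E^\C)$ such that, for each $x\in P$,
\begin{enumerate}[a)]
\item the affine tangent space $F_x\supset\ell_x$ is Lagrangian;
\item $\Omega$ is positive on $\ell_x$ and negative definite on its orthogonal complement $\ell'_x$ in $F_x$.
\end{enumerate}
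An \emph{automorphism} is a biholomorphism $\phi$ of $P$ such that $\ell\circ\phi=\hat\phi\circ\ell$ for some $\hat\phi\in\Sp(E,\omega)$.
\end{df}

In the usual terminology these are the projective special K\"ahler manifolds with trivial monodromy, see \cite{Fr,MS}. The K\"ahler metric is $g_P(Y,Y)=-\Omega(w,w)/\Omega(v,v)$, where $v$ is a local non-vanishing section of $\ell$ and $w$ is the $\ell'$-component of $dv(Y)$. Let $J_x$ be the complex structure of $E$ with $i$-eigenspace $\ell_x\oplus\overline{\ell'_x}$. Then $H_x=\omega(\cdot,J_x\cdot)$ is positive definite. The \emph{c-map space} $c(P)$ is $P\times\R\times E\times\R$, with points $(x,r,p,s)$ and metric
\begin{equation}\label{FS}
g_P+dr^2+e^{2r}H_x(dp,dp)+e^{4r}\big(ds+\omega(p,dp)\big)^2 .
\end{equation}
This is the Ferrara--Sabharwal metric. It is qK of scalar curvature $-8n(n+2)$ \cite{FS,CHM,MS}. It is invariant under the Heisenberg group generated by
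\begin{equation}\label{heis}
X_e=\partial_e-\omega(e,p)\partial_s\quad(e\in E),\qquad [X_e,X_{e'}]=2\omega(e,e')\partial_s .
\end{equation}
It is also invariant under the \emph{dilations} $(x,r,p,s)\mapsto(x,r+t,e^{-t}p,e^{-2t}s)$, and under $(x,r,p,s)\mapsto(\phi x,r,\hat\phi p,s)$ for every automorphism $\phi$ of $P$.

\section{Cocompact groups of automorphisms}

\subsection{The classification}

\begin{theorem}\label{main}
Let $M$ be a complete negative $3$-$(\alpha,\delta)$-Sasaki manifold such that $M/\Isom(M)$ is compact and $\dim\Isom(M)>3$. Then the canonical submersion is globally defined, its base is a complete qK manifold $N$, and $M$ is $\cS(N)$ or a double cover of it. Up to scale, $N$ is
\begin{enumerate}[a)]
\item an Alekseevsky space, or
\item the c-map space $c(P)$ of a special K\"ahler manifold $P$ with a discrete cocompact group of automorphisms.
\end{enumerate}
If the identity component of $\Isom(M)$ is cocompact, then a) holds. Conversely, $\cS(N)$ satisfies the hypotheses for every $N$ as in a) or b).
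\end{theorem}

Applied to Konishi bundles, the theorem gives:

\begin{cor}
A complete qK manifold of negative scalar curvature has a non-discrete cocompact isometry group if and only if it is, up to scale, one of the spaces in a) or b).
\end{cor}

\begin{rem}
\begin{enumerate}[a)]
\item The Reeb fields always give $\dim\Isom(M)\ge3$. The case of equality has to be excluded, as it contains the Konishi bundles of all compact negative qK manifolds. We make no claim about it.
\item The two cases overlap, but the second contains inhomogeneous spaces (Example \ref{example}).
\item Once $N$ is known to be smooth, the assertion about the identity component also follows from \cite{MW} and \cite{BL23}. We do not use \cite{MW}.
\end{enumerate}
\end{rem}

The proof will be completed in Section \ref{end}. Until then, $M$ is complete and negative. A \emph{cocompact group} means a closed subgroup $G\subset\Aut(M)$ with $M/G$ compact. Such a group acts properly. By Lemma \ref{isom}, the hypothesis of the theorem says that $\Aut(M)$ is a cocompact group of positive dimension.

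All differential geometric computations take place on the local bases $N$. We regard the Lie algebra $\fg$ of $G$ as an algebra of Killing fields there. A function on the base means an $\Sp(1)$-invariant function on $M$. The Laplacians of $M$ and $N$ agree on such functions, because the fibers are totally geodesic. Thus $G$-invariant functions on the base attain their maximum, and the strong maximum principle applies to them.

\subsection{The nilradical and the volume of its orbits}

Let $\fr$ be the radical of $\fg$. Let $G'\subset G$ be the preimage, under $G\to\Aut(\fg/\fr)$, of the solvable factor in an Iwasawa decomposition of the adjoint group of $\fg/\fr$. As $\Aut(\fg/\fr)$ has finitely many components, $G/G'$ is compact. So $G'$ is a cocompact group, and its Lie algebra $\fg'\supset\fr$ is solvable.

\begin{lemma}\label{reduce}
If $\fg\ne0$, then $\fg'\neq0$, so $\fg'$ has non-zero nilradical. If $G$ is connected, then $(G'\cap\ker\Ad)\,G'_0$ has finite index in $G'$.
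\end{lemma}
\begin{proof}
If $\fg'=0$, then $\fg$ is compact semisimple. For a basis $X_i$ which is orthonormal for minus the Killing form, $u=\sum|X_i|^2$ is $G$-invariant and not identically zero. Bochner's formula gives $\Delta u\geq2\lambda u$, which is impossible at a maximum.

If $G$ is connected, then $G'$ is generated by $G'_0$ and the center of a Levi subgroup. This center has finite image under $\Ad$, because connected linear semisimple groups have finite center.
\end{proof}

\emph{From now on $G$ is any cocompact group whose Lie algebra has nilradical $\fu\ne0$.} Let $U\subset G$ be the corresponding connected subgroup, which is closed and normal.

The algebra $\fg/\fu$ is reductive with center $\fr/\fu$. Automorphisms of $\fg$ act on this center through a finite group, since they permute the weights of $\fr$ on $\fr^\C$, whose common kernel is $\fu$. On the semisimple part they preserve the Killing form. Therefore
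\begin{equation}\label{chi}
\chi(\gamma):=|\det\Ad\gamma|=\big|\det(\Ad\gamma|_\fu)\big|,\qquad\gamma\in G.
\end{equation}

Consider an open set of the base on which the evaluation of $\fu$ is injective at every point. There $\fu$ spans a distribution $\cO$, whose fibers we identify with $\fu$. Put $\cP=\cO^\perp$. For $X\in\fu$ and $Y\in\cP$ let
\[
L_YX=(\nabla_YX)^\cO,\qquad A_XY=(\nabla_YX)^\cP .
\]
The $L_Y$ are the shape operators of the orbits, and are symmetric. We write $Y_j$ for an orthonormal basis of $\cP$. If $f$ is a $\fu$-invariant function, then $\nabla^2f(X,X')=\la L_{\nabla f}X,X'\ra$ on $\cO$.

Let $\beta$ be the bracket of $\fu$, viewed as a tensor on $\cO$. Endomorphisms act on it by $B\cdot\beta=B\beta(\cdot,\cdot)-\beta(B\cdot,\cdot)-\beta(\cdot,B\cdot)$. The standard formula for the Ricci curvature of a nilmanifold, see \cite{La}, reads
\begin{equation}\label{nilric}
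\la\Ric^\cO,B\ra=\tfrac14\la B\cdot\beta,\beta\ra=\tfrac14\sum_{i,j,k}(b_k-b_i-b_j)(\beta_{ij}^k)^2 .
\end{equation}
Here $B$ is symmetric with eigenvalues $b_i$, and the $\beta_{ij}^k$ are the structure constants in an orthonormal eigenbasis.

\begin{lemma}\label{volume}
Let $\fa\subset\fu$ be an ideal of dimension $k$, and let $w_\fa$ be the logarithm of the pointwise norm of a fixed generator of $\Lambda^k\fa$. Then $w_\fa$ is $\fu$-invariant. At a point where the basis $X_1,\dots,X_k$ of $\fa$ is orthonormal, $dw_\fa(Y)=\sum_i\la L_YX_i,X_i\ra$ and
\[
\Delta w_\fa=\sum_i\Big(\lambda+\Ric^\cO(X_i,X_i)+|A_{X_i}|^2+2\sum_j|\pr_{\fa^\perp}L_{Y_j}X_i|^2\Big).
\]
\end{lemma}
\begin{proof}
The invariance holds since $\ad\fu$ is nilpotent. Up to a constant, $w_\fa=\frac12\log\det\la X_i,X_l\ra$, and $Y\la X_i,X_l\ra=2\la L_YX_i,X_l\ra$. This gives $dw_\fa$. By Bochner's formula,
\[
\Delta w_\fa=\sum_i\big(|\nabla X_i|^2-\Ric(X_i,X_i)\big)-\tfrac12\sum_{i,l}\big|\nabla\la X_i,X_l\ra\big|^2 .
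\]
The same identity holds on the orbit, where the left side is zero. Subtract the two identities and use $|\nabla X|^2=|\nabla^\cO X|^2+|A_X|^2+2\sum_j|L_{Y_j}X|^2$.
\end{proof}

\begin{lemma}\label{free}
The group $U$ is simply connected and acts freely on $M/\Sp(1)$. In particular, $\cO$ and $\cP$ are defined everywhere.
\end{lemma}
\begin{proof}
The maximal compact subgroup $U_c$ of $U$ is a torus, and it is normal in $G$. Suppose that its Lie algebra $\mathfrak t$ is non-zero. The principal isotropy algebras of $U_c\times\Sp(1)$ on $M$ are conjugate, so they have the same projection to $\mathfrak t$. An element of this projection is tangent to $\cV$ on a dense set, and is zero by Lemma \ref{isom}. Hence the smooth function $e^{2w_{\mathfrak t}}$ is not identically zero. It is $G$-invariant, because $\Ad G$ preserves a lattice in $\mathfrak t$. At its maximum, Lemma \ref{volume} with $\mathfrak t$ in place of $\fu$ gives $\Delta w_{\mathfrak t}>0$, a contradiction.

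So $U$ is simply connected and has no non-trivial compact subgroup. The stabilizer in $U$ of an $\Sp(1)$-orbit is compact, hence trivial.
\end{proof}

The next lemma describes the weights used by Lauret \cite{La} and by B\"ohm and Lafuente \cite{BL23}, who denote them by $\beta^+$. We give a direct proof in the spirit of Kempf's optimal filtrations \cite{Ke}.

\begin{lemma}\label{filtration}
There is a decreasing filtration $(\fu^t)_{t\in\R}$ of $\fu$ by $\Aut(\fu)$-invariant ideals with $[\fu^s,\fu^t]\subset\fu^{s+t}$, whose jumps $b_i$, counted with multiplicity, satisfy
\[
b_i>0,\qquad\sum b_i^2=\sum b_i,\qquad\prod_t\big|\det(\phi|_{\gr_t\fu})\big|^{t}=|\det\phi|\quad\text{for all }\phi\in\Aut(\fu).
\]
\end{lemma}
\begin{proof}
A basis $e_i$ with real weights $b_i$ defines the filtration $\fu^t=\mathrm{span}\{e_i:b_i\ge t\}$. The condition $[\fu^s,\fu^t]\subset\fu^{s+t}$ means that $b_k\geq b_i+b_j$ whenever $\beta_{ij}^k\ne0$. Call such weights admissible. For each basis they form a closed convex cone, and only finitely many cones occur. Hence $\sum(b_i-1)^2$ attains its minimum among all admissible filtrations. Any two filtrations have a common adapted basis, so the minimizing filtration is unique by strict convexity. It is therefore $\Aut(\fu)$-invariant and consists of ideals.

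Let $d_i$ be admissible weights for a homogeneous basis of the graded Lie algebra $\gr\fu$. After lifting the basis to $\fu$, the weights $b_i+\epsilon d_i$ are admissible for small $\epsilon>0$. Thus
\begin{equation}\label{var}
\sum(b_i-1)d_i\geq0 .
\end{equation}
Taking $d=\pm b$ gives $\sum b_i^2=\sum b_i$. The hyperbolic part of the automorphism of $\gr\fu$ induced by $\phi$ is again a graded automorphism, diagonalizable with eigenvalues $e^{d_i}$. Both $d$ and $-d$ are admissible, and \eqref{var} gives the determinant identity.

Since the $\fu^t$ are ideals, the weights $\max(b_i,0)$ are admissible. Minimality gives $b_i\ge0$. Suppose $\gr_0\fu\ne0$. This algebra is nilpotent, so $\gr\fu=\R e\oplus\mathfrak i$ with $e$ of degree zero and $\mathfrak i$ a graded ideal. Choose a homogeneous Jordan basis for the nilpotent derivation $\ad e$ of $\mathfrak i$. Give each chain of length $l+1$ the weights $-l,-l+2,\dots,l$, so that $\ad e$ raises weights by $2$. This defines the weight filtration of $\ad e$. Weight filtrations of nilpotent operators are compatible with tensor products and preserved by intertwining maps \cite[1.6]{De}. Applying this to the bracket $\mathfrak i\otimes\mathfrak i\to\mathfrak i$ shows that the weights are admissible on $\mathfrak i$. They remain admissible on $\gr\fu$ if $e$ is given weight $2$. The left side of \eqref{var} is then $-2$, a contradiction.
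\end{proof}

Put
\[
\psi=\int_0^\infty w_{\fu^t}\,dt,\qquad B=\int_0^\infty\pr_{\fu^t}dt ,
\]
where $w_{\{0\}}=0$. Both are finite sums with positive coefficients. The symmetric endomorphism $B$ vanishes on $\cP$ and has the eigenvalues $b_i$ on $\cO$. Lemmas \ref{volume} and \ref{filtration} with \eqref{chi} and \eqref{nilric} give
\begin{equation}\label{psi}
\psi\circ\gamma=\psi-\log\chi(\gamma),\qquad|B|^2=\tr B,\qquad d\psi(Y)=\la B,L_Y\ra,\qquad\Delta\psi=\lambda\tr B+\varepsilon
\end{equation}
with $\varepsilon\geq0$. Where $\varepsilon=0$, we have $A=0$ and $\la\Ric^\cO,B\ra=0$, and every $L_Y$ preserves every $\fu^t$.

\subsection{Consequences of the Einstein equation}

For connected groups acting on manifolds with a single orbit type, the results of this subsection are due to B\"ohm and Lafuente \cite{BL23}. The functions to which we apply the maximum principle are modeled on theirs.

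\begin{lemma}\label{harmonic}
There is a function $f$ on the base such that $\Delta f=|\nabla f|^2$ and $f-\psi$ is $G$-invariant.
\end{lemma}
\begin{proof}
Give the oriented orthonormal frame bundle of $M$ its natural metric, which has totally geodesic fibers. On it $G$ acts freely with compact quotient. The elliptic operator $v\mapsto e^\psi\Delta(e^{-\psi}v)$ is $G$-invariant by \eqref{psi}, so it descends to this quotient. By the Krein--Rutman theorem it has a positive eigenfunction $v$ there, unique up to scale. Uniqueness makes $v$ invariant under $\SO(4n+3)\times\Sp(1)$. So $u=e^{-\psi}v$ is a positive function on the base, with $\Delta u=\lambda_0u$ for some $\lambda_0\in\R$ and $u\circ\gamma=\chi(\gamma)u$.

Let $d\gamma$ be a right Haar measure of $G$. Choose $0\le\theta\in C_c^\infty(M)$ with $\int_G\theta\circ\gamma\,d\gamma=1$. Inversion carries $d\gamma$ to $\chi^{-1}d\gamma$, so also $\int_G\chi(\gamma)^{-1}\theta\circ\gamma^{-1}\,d\gamma=1$. Inserting the first identity and changing variables in $M$, we find
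\[
-\lambda_0\int_M\theta u=\int_G\int_M(\theta\circ\gamma)\la\nabla u,\nabla\theta\ra\,d\gamma
=\int_M\theta\,\Big\la\nabla u,\nabla\int_G\chi(\gamma)^{-1}\theta\circ\gamma^{-1}\,d\gamma\Big\ra=0 .
\]
Hence $u$ is harmonic, and we take $f=-\log u$.
\end{proof}

\begin{prop}\label{structure}
\begin{enumerate}[a)]
\item The distribution $\cP$ is integrable with totally geodesic leaves $\Sigma$. Along a leaf, $C(Y,Y'):=(\nabla_YL)_{Y'}$ is symmetric in $Y,Y'$, and
\begin{equation}\label{normal}
R(Y,Y')|_\cO=-[L_Y,L_{Y'}].
\end{equation}
\item There is a $U$-invariant section $\nu$ of $\cP$, parallel along the leaves, such that $S:=L_\nu$ is positive definite, is parallel along the leaves, and commutes with all $L_Y$.
\item Every $L_Y$ is a derivation of $\fu$, and $\dv L:=\sum_jC(Y_j,Y_j)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $f_1=\frac12|\nabla f|^2+\lambda(\psi-f)$ is $G$-invariant. Bochner's formula, Lemma \ref{harmonic} and \eqref{psi} give
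\[
\Delta f_1-2\la\nabla f,\nabla f_1\ra=|\nabla^2f|^2-2\lambda\la\nabla f,\nabla\psi\ra+\lambda\Delta\psi=|\nabla^2f-\lambda B|^2+\lambda\varepsilon ,
\]
where we used $\la\nabla f,\nabla\psi\ra=\la B,L_{\nabla f}\ra=\la B,\nabla^2f\ra$. By the maximum principle $f_1$ is constant, so $\varepsilon=0$ and $\nabla^2f=\lambda B$.

The equation $A=0$ says that $\cP$ is integrable with totally geodesic leaves. Along a leaf, the elements of $\fu$ satisfy $\nabla_YX=L_YX$. Hence $\nabla-L$ is the trivial connection of $\cO|_\Sigma=\Sigma\times\fu$. The symmetric and the skew part of its curvature vanish, which proves a).

A constant subbundle that is invariant under all $L_Y$ is parallel. This applies to the $\fu^t$. So $\nu=\nabla f$ and $S=\lambda B|_\cO$ satisfy b). We also record that
\[
\tr S=|\nu|^2,\qquad|S|^2=\lambda\tr S,\qquad\la\Ric^\cO,S\ra=0 .
\]

For c), put $\rho=w_\fu-f$. This function is $G$-invariant, and $d\rho(\nu)=\tr S-|\nu|^2=0$. The mean curvature vector of the orbits is $-\nabla w_\fu$. Thus on $U$-invariant functions
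\[
\Delta':=\Delta-\nabla_\nu=\Delta_\Sigma+\nabla_{\nabla\rho},
\]
and $\Delta'f=0$. The Einstein equation in the orbit directions is $\Ric^\cO-L_{\nabla w_\fu}-\dv L=-\lambda$ by \cite[Proposition 9.36]{Be}. We write it as
\[
\Theta:=\dv L+L_{\nabla\rho}=\Ric^\cO+\lambda-S .
\]
The right side gives $\la\Theta,S\ra=0$, and the left side gives $\tr\Theta=\Delta'w_\fu=\Delta'\rho$. Hence $\la\Ric^\cO,\Theta\ra=|\Theta|^2-\lambda\Delta'\rho$.

The function $\sigma=\frac14|\beta|^2$ is also $G$-invariant. From $\nabla_Y\beta=L_Y\cdot\beta$ and \eqref{nilric} we get $\Delta'\sigma=2\la\Ric^\cO,\Theta\ra+\sum_j|L_{Y_j}\cdot\beta|^2$. Therefore
\[
\Delta'(\sigma+2\lambda\rho)=2|\Theta|^2+\sum_j|L_{Y_j}\cdot\beta|^2 .
\]
By the maximum principle $\sigma+2\lambda\rho$ is constant, $\Theta=0$, and the $L_Y$ are derivations. Then $\beta$ is parallel along the leaves, so $\sigma$ and $\rho$ are constant, and $\dv L=\Theta=0$.
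\end{proof}

\section{The quaternionic K\"ahler structure along the orbits}

\subsection{The Nomizu map and smoothness of the base}

For $X\in\cO_x\cong\fu$, let $\Lambda(X)=(\nabla X)_x$ be the derivative of the corresponding Killing field. This defines a bundle map $\Lambda\colon\cO\to\mathfrak{sp}(n)\oplus Q$ with $Q$-component $\mu$. Its derivative along a leaf is
\begin{equation}\label{W}
W(Y,X):=(\nabla_Y\Lambda)(X)=R(Y,X)-\Lambda(L_YX).
\end{equation}
The $\cP\times\cP$ block of $\Lambda(X)$ is zero, and the mixed block is $\Lambda(X)Y=L_YX$. The Koszul formula expresses the $\cO\times\cO$ block through $\beta$ and the metric, so this block is parallel along the leaves. Hence the skew endomorphism $W(Y,X)$ interchanges $\cP$ and $\cO$, and
\begin{equation}\label{WC}
W(Y,X)Y'=C(Y,Y')X .
\end{equation}

\begin{lemma}\label{m}
The vectors $I_a\nu$ lie in $\cO$. The linearly independent vectors $m_a=S^{-1}I_a\nu$ satisfy $\mu_a(X)=\la m_a,X\ra$. The map $\mu\colon\cO\to Q$ is parallel along the leaves, and $W(Y,X)$ commutes with $Q$. For $Y,Y'\in\cP$ and $Z$ in the center $\fz$ of $\fu$,
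\begin{align}
(I_aY)^\cO&=L_Ym_a,\label{IY}\\
(I_aZ)^\cO&=2\mu_b(Z)m_c-2\mu_c(Z)m_b,\label{IZ}\\
[L_Y,L_{Y'}]m_a&=2\la I_bY,Y'\ra m_c-2\la I_cY,Y'\ra m_b.\label{LLm}
\end{align}
\end{lemma}
\begin{proof}
The operator $R(\nu,Y)$ vanishes on $\cP$ because $\nu$ is parallel on the totally geodesic leaf. It vanishes on $\cO$ by \eqref{normal}. So \eqref{RQ} gives $I_a\nu\perp\cP$.

Next, $C(\nu,Y)=C(Y,\nu)=\nabla_YS=0$, so $W(\nu,X)=0$. The $Q$-component of this equation is $\la I_a\nu,X\ra=\mu_a(SX)$, which is the formula for $\mu$. As $\nu$ and $S$ are parallel along the leaves, so is $\mu$. Hence the $Q$-component of \eqref{W} vanishes for all $Y$. This means that $W(Y,X)\in\mathfrak{sp}(n)$ and that \eqref{IY} holds. Equation \eqref{IZ} is a special case of \eqref{equiv}.

Finally, $R(Y,Y')$ annihilates $\nu$ and commutes with $S$ on $\cO$. So $R(Y,Y')m_a=S^{-1}[R(Y,Y')^Q,I_a]\nu$, and \eqref{LLm} follows from \eqref{RQ} and \eqref{normal}.
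\end{proof}

\begin{prop}\label{smooth}
The map $Y\mapsto L_Y$ is injective at every point. The quotient $N=M/\Sp(1)$ is a complete qK manifold, and $M$ is $\cS(N)$ or a double cover of it.
\end{prop}
\begin{proof}
If $L_Y=0$, then $I_aY$ has no $\cO$-component by \eqref{IY} and no $\cP$-component by \eqref{LLm}. So $Y=0$.

Suppose $q\in\Sp(1)$ fixes $p\in M$. It induces a local isometry of the base which fixes $\pi(p)$ and preserves each field in $\fu$. Its differential at $\pi(p)$ is the identity on $\cO$. It is also the identity on $\cP$, since $L_{q_*Y}=L_Y$. Thus $q$ acts trivially on $\cH_p$. As $q$ rotates the triple $(\varphi_a)$ by its image in $\SO(3)$, we get $q=\pm1$. Then $q$ acts trivially on $T_pM$, hence on $M$. So $\Sp(1)$ or $\SO(3)$ acts freely.
\end{proof}

Now $N\to N/U$ is a principal $U$-bundle, and $\cP$ is a flat connection. Its leaves are complete and are permuted transitively by $U$. Fix a leaf $\Sigma$. The holonomy group is $U_\Sigma=\{u\in U:u\Sigma=\Sigma\}$, and $N=U\times\Sigma$ if it is trivial.

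\begin{lemma}\label{central}
The group $U_\Sigma$ is central in $U$.
\end{lemma}
\begin{proof}
By Proposition \ref{structure}, $S$ is a constant invertible derivation of $\fu$ along $\Sigma$. If $\exp X\in U_\Sigma$, the $U$-invariance of $\nu$ shows that $\Ad(\exp X)$ commutes with $S$. So does its logarithm. Hence $\ad(SX)=[S,\ad X]=0$, and $X\in S^{-1}\fz=\fz$.
\end{proof}

\subsection{The case of parallel shape operators}

\begin{prop}\label{parallel}
If $C$ vanishes identically, then $N$ is homogeneous.
\end{prop}
\begin{proof}
Let $h_x$ be the inner product on $\fu$ induced at $x\in\Sigma$. Along a geodesic $y(t)$ of $\Sigma$ the operator $L_{\dot y}$ is parallel. It commutes with itself, so it is a constant endomorphism of $\fu$. Therefore
\begin{equation}\label{hexp}
h_{\exp_xY}=h_x(e^{2L_Y}\cdot,\cdot).
\end{equation}
As $L$ is injective, $\exp_x\colon T_x\Sigma\to\Sigma$ is a diffeomorphism and $x\mapsto h_x$ is injective. Central elements of $U$ preserve $h$. So Lemmas \ref{free} and \ref{central} give $U_\Sigma=1$ and $N=U\times\Sigma$.

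From $\nabla L=0$ and \eqref{normal} we get $L_{R(Y,Y')Y''}=-[[L_Y,L_{Y'}],L_{Y''}]$. Hence the curvature of $\Sigma$ is parallel, and $\Sigma$ is a symmetric space. Let $\tau$ be the transvection from $x$ to $\exp_xY$. Parallel transport in $\cO$ along this geodesic is the automorphism $\phi=e^{-L_Y}$ of $\fu$. Thus $h_{\tau x}(\phi\cdot,\phi\cdot)=h_x$, and $L_{\tau_*Y'}=\phi L_{Y'}\phi^{-1}$ for $Y'\in T_x\Sigma$. By \eqref{hexp}, $h_{\tau y}(\phi\cdot,\phi\cdot)=h_y$ for all $y\in\Sigma$. So $(u,y)\mapsto(\phi(u),\tau y)$ is an isometry of $N$. These isometries and $U$ generate a transitive group.
\end{proof}

\subsection{The case of non-parallel shape operators}

In this subsection we assume that $C\ne0$ at some point $o$, which we may take in $\Sigma$.

\begin{lemma}\label{block}
There are an admissible frame at $o$ and non-zero subspaces $\cP_1\subset\cP_o$ and $\cO_1\subset\cO_o$ with
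\[
I_1\cP_1=\cP_1,\qquad I_2\cP_1=I_3\cP_1=\cO_1 .
\]
The images of the operators $C(Y,Y')$ with $Y,Y'\in\cP_1$ span $\cO_1$, and these operators satisfy $C(Y,I_1Y')=I_1C(Y,Y')$.
\end{lemma}
\begin{proof}
Extend $W$ to an $\mathfrak{sp}(n)$-valued $2$-form on $T_oN$ that vanishes on $\cP\times\cP$ and on $\cO\times\cO$. The expression $\la C(Y,Y')X,X'\ra$ is symmetric in $Y,Y'$ and in $X,X'$. By \eqref{WC}, these two symmetries are the Bianchi identity for $W$ on triples $(Y,Y',X)$ and $(Y,X,X')$. So $W$ is a non-zero algebraic curvature tensor.

Decompose $T_oN=V_0\oplus V_1\oplus\dots\oplus V_k$ orthogonally, where $V_0$ is the common kernel of the operators $W(v,w)$ and the other summands are irreducible under these operators. Pair symmetry gives $W(V_i,V_j)=0$ for $i\ne j$, and then the Bianchi identity gives $W(V_i,V_i)V_j=0$. Hence $V_1$ is spanned by the images of the operators in $W(V_1,V_1)$.

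These operators commute with $Q$. They anticommute with the reflection $\tau$ that equals $1$ on $\cP$ and $-1$ on $\cO$. So $V_1$ is invariant under $Q$ and $\tau$, and we can write $V_1=\cP_1\oplus\cO_1$. By \eqref{WC}, both summands are non-zero, and $\cO_1$ is spanned by the images of the $C(Y,Y')$ with $Y,Y'\in\cP_1$.

By Schur's lemma, the commutant of the $W(v,w)$ on $V_1$ is a real division algebra. It contains $\R\oplus Q\cong\mathbb H$, so it equals $\R\oplus Q$. Conjugation by $\tau$ is an automorphism of this algebra of order at most two. If it fixes $I\in Q$, then $I$ preserves $\cP_1$, and \eqref{WC} gives $C(Y,IY')=IC(Y,Y')$ for $Y,Y'\in\cP_1$. If it fixed all of $Q$, the symmetry of $C$ would give
\[
I_1I_2\,C(Y,Y')=C(I_1Y,I_2Y')=I_2I_1\,C(Y,Y'),
\]
and so $\cO_1=0$. Hence it acts on $Q$ as a rotation by $\pi$. Choose $I_1$ on the axis.
\end{proof}

\begin{lemma}\label{center}
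The center $\fz$ is one-dimensional. At $o$ it is orthogonal to $\cO_1$, $m_2$ and $m_3$, but not to $m_1$.
\end{lemma}
\begin{proof}
The derivations $L_Y$ preserve $\fz$, and hence its orthogonal complement in $\cO$. So $\fz$ is parallel along $\Sigma$, and the $C(Y,Y')$ preserve it.

Let $Z\in\fz\cap\cO_1$. Then $I_2Z$ and $I_3Z$ lie in $\cP$, so $\mu(Z)=0$ by \eqref{IZ}. As $I_1Z\in\cO$, the same equation gives $Z=0$. Thus the symmetric operators $C(Y,Y')$ with $Y,Y'\in\cP_1$ annihilate $\fz$, which means that $\fz\perp\cO_1$.

For a unit vector $Y\in\cP_1$, equation \eqref{LLm} reads
\begin{equation}\label{rot}
[L_Y,L_{I_1Y}]m_2=-2m_3,\qquad[L_Y,L_{I_1Y}]m_3=2m_2 .
\end{equation}
By \eqref{IY}, $L_Ym_a$ and $L_{I_1Y}m_a$ lie in $\cO_1\subset\fz^\perp$. Hence $m_2,m_3\in\fz^\perp$.

Finally let $Z\in\fz$ be orthogonal to $m_1$. Then $(I_2Z)^\cO=0$ by \eqref{IZ}. For all $Y'\in\cP$ we have $\la I_2Z,Y'\ra=-\la L_{Y'}Z,m_2\ra=0$ by \eqref{IY}. So $Z=0$. Since $\fz\ne0$, the lemma follows.
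\end{proof}

Fix a generator $Z$ of $\fz$ and put $\hat Z=Z/|Z|$. Both $\hat Z$ and $\mu(\hat Z)=\mu(Z)/|Z|$ are $U$-invariant and parallel along the leaves. Hence
\[
\mu(\hat Z)=\kappa I
\]
on all of $N$, with a constant $\kappa>0$ and an almost complex structure $I\in Q$. From now on we use frames with $I_1=I$. By Lemma \ref{center}, the frame of Lemma \ref{block} can be chosen in this way. Set
\[
\zeta=-I\hat Z,\qquad E_0=\mathrm{span}\{I_2\zeta,I_3\zeta\},\qquad\cD=(\R\zeta\oplus\R Z\oplus E_0)^\perp,\qquad T=\nabla\zeta .
\]

\begin{lemma}\label{hessian}
We have $\kappa=\frac12$ and $\zeta=\nabla r$, where $r=\frac12\log|Z|$. There is an $I$-invariant orthogonal splitting $\cD=\cD_0\oplus I_2\cD_0$ such that $T$ has the eigenvalues $0,1,2$ on
\[
\R\zeta\oplus\cD_0\supset\cP,\qquad E:=E_0\oplus I_2\cD_0\subset\cO,\qquad\R Z,
\]
respectively. Let $J$ be $-I$ on $E_0$ and $I$ on $I_2\cD_0$. Then
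\begin{equation}\label{bracket}
[X,X']=2\la JX,X'\ra\hat Z\qquad(X,X'\in E).
\end{equation}
The bundle $E$ is invariant under all $L_Y$, and both $E$ and $L_\zeta=T|_\cO$ are parallel along the leaves.
\end{lemma}
\begin{proof}
Insert $\mu(Z)=\kappa|Z|I$ into \eqref{dmu}. This gives
\[
\zeta=\kappa\nabla\log|Z|,\qquad\kappa\nabla_vI=\la I_2v,\hat Z\ra I_2+\la I_3v,\hat Z\ra I_3 .
\]
So $\zeta$ is the gradient of a $U$-invariant function, and it is parallel along the leaves. Hence $T$ is symmetric, vanishes on $\cP$, and equals the derivation $L_\zeta$ on $\cO$. In particular $TZ=\kappa^{-1}Z$.

Put $K=\nabla Z/|Z|$. Then $K-\kappa I$ commutes with $Q$, and $K\zeta=\kappa^{-1}I\zeta$. Thus $K$ preserves $\cD$ and equals $(2\kappa-\kappa^{-1})I$ on $E_0$. For $v\perp\zeta$ we have $Tv=-(\nabla_vI)\hat Z-IKv$. The first term is $\kappa^{-1}v$ on $E_0$ and zero on $\cD$. Therefore
\[
T|_{E_0}=2\kappa,\qquad T|_\cD=-IK .
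\]
On $\cD$ it follows that $TI=IT$ and $TI_2=I_2(2\kappa-T)$. Since $Z$ is central, the Killing equations give
\begin{equation}\label{Kform}
\la[X,X'],\hat Z\ra=2\la KX,X'\ra\qquad(X,X'\in\cO).
\end{equation}

Let $v\in\cD$ be an eigenvector of $T$ with eigenvalue $t\neq0$. Then $v,Iv\in\cO$ and $\la[v,Iv],\hat Z\ra=2t|v|^2\ne0$. As $T|_\cO$ is a symmetric derivation, this forces $2t=\kappa^{-1}$. On the other hand $\dim\cP\ge\dim\cP_1\geq2$ and $\cP\cap\zeta^\perp\subset\cD$. So $0$ is an eigenvalue of $T|_\cD$, and then so is $2\kappa$. Hence $4\kappa=\kappa^{-1}$, that is, $\kappa=\frac12$. The eigenvalues of $T|_\cD$ are $0$ and $1$, and $I_2$ interchanges the eigenspaces. We let $\cD_0=\ker T|_\cD$.

Now $K$ vanishes on $\cD_0$ and equals $J$ on $E$. Also $[E,E]$ lies in the $2$-eigenspace $\R Z$ of $T$. This gives \eqref{bracket}. Moreover, $E$ is the orthogonal complement in $\cO$ of the kernel of the $2$-form \eqref{Kform}. This form is parallel along the leaves. Its kernel is preserved by $L_Y$, which is a symmetric derivation with eigenvector $Z$. This proves the last assertion.
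\end{proof}

\begin{lemma}\label{flat}
Let $Y_0\perp\zeta$ be a parallel vector field on $\Sigma$ such that $L_{Y_0}$ is parallel. Then $Y_0=0$.
\end{lemma}
\begin{proof}
The parallel operator $L_0=L_{Y_0}$ commutes with $R(Y_0,Y)|_\cO=-[L_0,L_Y]$. Since $\ad L_0$ is self-adjoint, $[L_0,L_Y]=0$. Differentiating, we see that $L_0$ commutes with all $C(Y,Y')$. Further, $L_0Z=2\la Y_0,\zeta\ra Z=0$. As $L_0$ is a symmetric derivation, \eqref{bracket} shows that it anticommutes with $J$ on $E$.

At $o$, the $Q$-invariant space $\cP_1\oplus\cO_1$ is orthogonal to $Z$, so it lies in $\cD$. Hence $\cO_1\subset I_2\cD_0$, where $J=I$. For $Y,Y'\in\cP_1$, the operator $L_0$ commutes with both $C'=C(Y,Y')$ and $JC'=C(Y,IY')$. Thus
\[
L_0JC'=JC'L_0=JL_0C'=-L_0JC' ,
\]
and $L_0$ vanishes on $\cO_1$. For $Y\in\cP_1$ we obtain $L_YL_0m_2=L_0L_Ym_2=L_0I_2Y=0$. Applying $L_0$ to \eqref{rot} then gives $L_0m_3=0$. But $Y_0\in\cD_0$, so $I_3Y_0\in\cO$, and \eqref{IY} gives $L_0m_3=I_3Y_0$.
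\end{proof}

\begin{prop}\label{heisenberg}
We have $\cO=E\oplus\R Z$ and $\cP=\R\zeta\oplus\cD_0$. In particular, $\fu$ is the Heisenberg algebra of dimension $2n+1$. Moreover,
\begin{equation}\label{KS}
L_YI_a\zeta=I_aY\qquad(Y\in\cD_0,\ a=2,3).
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{flat} applied to $\nu-\la\nu,\zeta\ra\zeta$ shows that $\nu$ is a multiple of $\zeta$. So $T|_\cO$ is a non-zero multiple of $S$, and is invertible. This identifies $\cO$ and $\cP$. For $a=2,3$ we get $m_a=(T|_\cO)^{-1}I_a\zeta=I_a\zeta$, and \eqref{IY} becomes \eqref{KS}.
\end{proof}

\subsection{The special K\"ahler structure and the end of the proof}\label{end}

\begin{prop}\label{cmap}
If $C$ does not vanish identically, then $N$ is isometric to $c(P)$ for a special K\"ahler manifold $P$ of positive dimension, and $U$ corresponds to the Heisenberg group \eqref{heis}.
\end{prop}
\begin{proof}
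The function $r$ has parallel unit gradient on the complete manifold $N/U$. So $N/U=\R\times P$ with $P=\{r=0\}$, and $\dim P>0$ since $\dim\cP\geq2$. For $\gamma\in G$ write $\Ad(\gamma)Z=k_\gamma Z$. Then $\gamma$ acts on $\R\times P$ by the translation by $-\frac12\log|k_\gamma|$ and an isometry of $P$.

We first show that $U_\Sigma=1$. By Lemma \ref{central}, the holonomy is a homomorphism $\mathrm{hol}\colon H_1(N/U;\mathbb Z)\to\fz$, and it satisfies $\mathrm{hol}\circ\gamma_*=k_\gamma\,\mathrm{hol}$. Fix $x\in P$. By cocompactness there are $\gamma_j\in G$ such that the distance from $\gamma_j(0,x)$ to $(j,x)$ stays bounded as $j\to\infty$. Along a subsequence, the induced isometries of $P$ converge. So some $\gamma=\gamma_i^{-1}\gamma_j$ has $|k_\gamma|\ne1$ and induces an element of the identity component of $\Isom(P)$. It acts trivially on homology, whence $\mathrm{hol}=0$. Thus $N=U\times\Sigma$ and $\Sigma=\R\times P$.

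Along $\Sigma$ the bundle $E$ is parallel and $L$-invariant, so it is a fixed subspace of $\fu$. Define $\omega$ on it by $[X,X']=2\omega(X,X')Z$. By \eqref{bracket}, $\omega=\la J\cdot,\cdot\ra$ at the points of $P$. On $TP=\cD_0$ the structure $I$ is parallel, so $P$ is a K\"ahler manifold.

Let $\ell\subset E^\C$ be the line spanned by $v=(I_2+iI_3)\zeta$. It is the $(-i)$-eigenspace of $I$ on $E_0^\C$, so it is $\nabla$-parallel along $P$. The trivial connection is $\nabla-L$. Hence by \eqref{KS}
\[
dv(Y)\equiv-(I_2+iI_3)Y\pmod\ell,\qquad Y\in TP .
\]
The right side is injective and complex linear in $Y$. So $\ell$ is a holomorphic immersion, with affine tangent space $F=\ell\oplus\ell'$, where $\ell'=(I_2+iI_3)\cD_0$.

The space $F$ is the $(-i)$-eigenspace of $I$ on $E^\C$. It is $J$-invariant and isotropic for the complex bilinear extension of the metric, so it is Lagrangian. We have $J=i$ on $\ell$ and $J=-i$ on $\ell'$. Thus $\Omega$ is the Hermitian metric on $\ell$ and its negative on $\ell'$, and the two spaces are $\Omega$-orthogonal. So $P$ is special K\"ahler, with $J_x=J$ and $H_x=\la\cdot,\cdot\ra|_E$. Its metric is $g_P(Y,Y)=|(I_2+iI_3)Y|^2/|v|^2=|Y|^2$.

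Since $L_\zeta=1$ on $E$, the metric on $E$ at $(r,x)\in\Sigma$ is $e^{2r}H_x$. Also $|Z|^2=e^{4r}$, and $T\Sigma$, $E$ and $Z$ are mutually orthogonal. Identify $\fu$ with the algebra \eqref{heis} and $\Sigma$ with $\{p=0,s=0\}$. Then the metric of $N$ and \eqref{FS} are $U$-invariant and agree along $\Sigma$, so they coincide.
\end{proof}

\begin{prop}\label{discrete}
Suppose that $N$ is not homogeneous, so that $N=c(P)$. Then $P$ has a discrete cocompact group of automorphisms, and the identity component $G_0$ acts trivially on $P$.
\end{prop}
\begin{proof}
Let $\tilde G$ be the group of all isometries of $N$ that preserve $Q$ and normalize $\fu$. It contains the image of $G$ and the dilations, and it is a cocompact group of automorphisms of $\cS(N)$. Let $\tilde G'$ be its subgroup from Lemma \ref{reduce}.

The nilradicals of $\tilde\fg$ and $\tilde\fg'$ contain $\fu$. By Propositions \ref{parallel} and \ref{heisenberg}, applied to these two groups, both have dimension $2n+1$, so both equal $\fu$. In particular $[\tilde\fg',\tilde\fg']\subset\fu$. Hence the reductive algebra $\tilde\fg/\fu$ has no non-compact simple factor. Since $\tilde G$ acts on its center through a finite group, $\tilde\fg/\fu$ has an $\Ad\tilde G$-invariant inner product.

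Each element of $\tilde\fg/\fu$ induces a Killing field $Y$ on $N/U=\Sigma$. For the rough Laplacian along $\Sigma$ we have
\[
\Delta_\Sigma(L_Y)=\sum_j(\nabla_{Y_j}C)(Y,Y_j)+2\sum_jC(Y_j,\nabla_{Y_j}Y)-L_{\Ric^\Sigma Y}.
\]
The second sum vanishes because $C$ is symmetric and $\nabla Y$ is skew. By the Ricci identity, $\dv L=0$ and \eqref{normal}, the first sum is $L_{\Ric^\Sigma Y}+\sum_j[L_{Y_j},[L_{Y_j},L_Y]]$. Therefore
\[
\tfrac12\Delta_\Sigma|L_Y|^2=|\nabla(L_Y)|^2+\sum_j\big|[L_{Y_j},L_Y]\big|^2 .
\]
The sum of the $|L_Y|^2$ over an orthonormal basis of $\tilde\fg/\fu$ is $\tilde G$-invariant and subharmonic. It is thus constant, and each $L_Y$ is parallel.

As $\tilde G$ changes $r$ only by constants, $\la Y,\zeta\ra$ is constant. So $L_{Y_0}$ is parallel for $Y_0=Y-\la Y,\zeta\ra\zeta$. By \eqref{KS} we have $Y_0=-I_2L_{Y_0}I_2\zeta$ in every frame with $I_1=I$. Using frames parallel along curves, we see that $Y_0$ is parallel. Lemma \ref{flat} gives $Y_0=0$. Hence $\tilde G_0$, and with it $G_0$, acts trivially on $P$.

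Let $G_1\subset\tilde G$ be the stabilizer of the field $Z$. Together with the dilations it generates a subgroup of index at most two. So $G_1/U$ acts properly and cocompactly on $P=\{r=0\}\subset N/U$. Its identity component acts trivially, so its image in $\Isom(P)$ is discrete. Finally, $G_1$ preserves $I$ and $\zeta$, and acts symplectically on $\fu/\fz\cong E$. Thus $\ell$ is equivariant, and $G_1$ acts by automorphisms of $P$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
By Lemmas \ref{isom} and \ref{reduce} there is a cocompact group with non-zero nilradical. Proposition \ref{smooth} gives the first assertion. If $N$ is homogeneous, it is an Alekseevsky space by \cite[Corollary C]{BL23}; for $n=1$ see also \cite{Je}. If it is not, then b) holds by Propositions \ref{parallel}, \ref{cmap} and \ref{discrete}.

Suppose that the identity component of $\Isom(M)$ is cocompact and that $N$ is not homogeneous. Take $G=(\Aut(M)_0)'$ in the construction above. By Lemma \ref{reduce} and Proposition \ref{discrete}, $G\cap\ker\Ad$ acts cocompactly on $P$. Now $H_x$ is the inner product induced on $\fu/\fz$, so this group preserves the function $x\mapsto H_x(X,X)$ for each $X\in E$. Since $\dv L=0$ and $C(\zeta,\zeta)=0$, the Laplacian of this function on $P$ is $4\sum|L_{Y_j}X|^2$, summed over an orthonormal basis of $TP$. By the maximum principle $L_Y|_E=0$ for all $Y\in TP$. This contradicts \eqref{KS}.

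For the converse, an Alekseevsky space is homogeneous. In case b), the Heisenberg group, the dilations and the lifts of automorphisms of $P$ generate a non-discrete group of isometries of $c(P)$ with compact quotient. In particular $c(P)$ is complete. In both cases a subgroup of finite index lifts to $\cS(N)$, and Lemma \ref{isom} gives $\dim\Isom(\cS(N))>3$.
\end{proof}

\section{Homogeneous manifolds and inhomogeneous examples}

\subsection{Homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds}

The homogeneous manifolds with $\alpha\delta>0$ are listed in \cite[Section 3.1]{ADS}. The remaining ones are as follows. Part a) can also be deduced directly from \cite{BL23}, and part b) extends the results of \cite{GRS} on compact spaces and nilpotent groups.

\begin{theorem}
\begin{enumerate}[a)]
\item Over each Alekseevsky space $N^{4n}$, scaled to have scalar curvature $16n(n+2)\alpha\delta$, there are exactly two homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds: $\cS(N)\cong\R^{4n}\times\SO(3)$ and its universal cover $\R^{4n}\times S^3$. Every negative $3$-$(\alpha,\delta)$-Sasaki manifold with a transitive isometry group is one of these.
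\item The homogeneous degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds are exactly the quotients of the quaternionic Heisenberg groups by discrete subgroups of their center $\R^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
a) An Alekseevsky space is diffeomorphic to $\R^{4n}$. So $\cS(N)$ is a trivial bundle and has exactly one connected double cover. The isotropy group of $N$ induces all of $\SO(3)$ on $Q$, both for the symmetric spaces and for the spaces of \cite{Co00}; compare \cite[Theorems 3.1.1 and 3.2.1]{ADS}. Hence $\cS(N)$ and its universal cover are homogeneous. The rest follows from Theorem \ref{main}.

b) Central quotients are clearly homogeneous. Conversely, let $M$ be homogeneous and degenerate. By \cite[Section 4]{GRS}, the Reeb fields generate a closed central subgroup of $\Aut(M)_0$. It acts freely and properly, and the quotient is a homogeneous hyperk\"ahler manifold. This is flat by \cite{AK}. So the universal cover $\tilde M$ is a principal $\R^3$-bundle over $\mathbb H^n$ with connection $(\eta_a)$ and curvature $(2\alpha\Phi_a)$, where the $\Phi_a$ are now the constant K\"ahler forms. Such a bundle with connection is unique up to isomorphism. Thus $\tilde M$ is the quaternionic Heisenberg group.

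A deck transformation $\gamma$ commutes with the lifted transitive group. It therefore induces an isometry of $\mathbb H^n$ of constant displacement, that is, a translation by some $v$. Let $X$ be the lift of an infinitesimal automorphism of $M$, and let $x\mapsto X_0+Dx$ be its projection to $\mathbb H^n$. Then $Dv=0$. The function $\eta_1(X)$ descends to $\mathbb H^n$, is invariant under translation by $v$, and has differential $-2\alpha\Phi_1(X_0+Dx,\cdot)$. Integrating from $0$ to $v$ gives $\Phi_1(X_0,v)=0$. By homogeneity every vector $X_0$ occurs, so $v=0$. Thus $\gamma$ is a gauge transformation preserving the connection, hence a translation by an element of the center.
\end{proof}

\subsection{Examples}

In dimension $7$ every manifold in Theorem \ref{main} is homogeneous, since $P$ is then a point and $c(P)$ is the complex hyperbolic plane. The next dimension already contains inhomogeneous examples. They come from Higgs bundles studied by Gothen \cite{Go}; see \cite{LT} for Einstein metrics of the same general kind.

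\begin{ex}\label{example}
Let $\bar P$ be a closed Riemann surface of genus $2$ with canonical bundle $\mathcal K$. Choose an effective divisor $D$ of degree $2$ and a line bundle $\mathcal L$ with $\mathcal L^2=\mathcal K^3(-D)$. Let $q$ be a section of $\mathcal K^3\mathcal L^{-2}$ with divisor $D$. Consider the system of Hodge bundles
\[
\mathcal L\xrightarrow{\ 1\ }\mathcal L\mathcal K^{-1}\xrightarrow{\ q\ }\mathcal L^{-1}\mathcal K\xrightarrow{\ 1\ }\mathcal L^{-1},
\]
in which each arrow is twisted by $\mathcal K$. The degrees are $2,0,0,-2$. All proper non-zero invariant graded subbundles have degree $-2$, so the system is stable. The Higgs field is skew for a symplectic form that pairs the two outer and the two inner summands. By Simpson's theorem \cite{Si}, the system comes from a polarized variation of Hodge structure with Hodge numbers $(1,1,1,1)$ and monodromy in $\Sp(4,\R)$; see also \cite{Go}.

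On the universal cover $P$ of $\bar P$, the line bundle $\mathcal L$ defines a holomorphic map $\ell\colon P\to\mathbb P(\C^4)$. It is an immersion because the first arrow is an isomorphism. The conditions of Definition \ref{SK} are the Hodge--Riemann relations. So $P$ is special K\"ahler, and $\pi_1(\bar P)$ is a discrete cocompact group of automorphisms.

The curvature formula for Hodge bundles, applied to $TP=\mathrm{Hom}(\ell,\ell')$, shows that $P$ has Gauss curvature $-4+2|q|^2$. Here $|q|$ is the Hodge norm of the middle arrow on a unit vector. This is not constant, since $q$ vanishes exactly on $D$. By \eqref{FS}, $P$ is totally geodesic in $c(P)$. Hence $c(P)$ is not symmetric. All Alekseevsky spaces of dimension $8$ are symmetric \cite{Al,Co96}, so $c(P)$ is not homogeneous.

By Theorem \ref{main} and Lemma \ref{isom}, $\cS(c(P))\cong\R^8\times\SO(3)$ is a complete negative $3$-$(\alpha,\delta)$-Sasaki manifold of dimension $11$ whose isometry group is cocompact and of dimension greater than three, but not transitive.
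\end{ex}

\end{document}
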